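\documentclass[a4paper]{amsart}
\usepackage{eucal}

\DeclareMathOperator\id{id}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}

\newcommand\de{{\rm d}}
\newcommand\e{\varepsilon}
\newcommand\ox{\otimes}
\newcommand\cA{{\mathcal A}}
\newcommand\cB{{\mathcal B}}
\newcommand\cM{{\mathcal M}}
\newcommand\cN{{\mathcal N}}
\newcommand\cR{{\mathcal R}}
\newcommand\oB{\otimes_{\cB}}
\newcommand\oA{\overline{\cA}}
\newcommand\oD{\overline{\Delta}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\thispagestyle{empty}
\vspace*{1cm}

\begin{center}
EQUIVARIANT DERIVATIONS AND RIGHT IDEALS: A DIRECT PROOF \\[1cm]
\parbox[t]{9.6cm}
{Abstract. Hermisson's theorem classifies the covariant first order
differential calculi over a left coideal subalgebra $\cB$ of a Hopf algebra
$\cA$ by right ideals, provided that the right $\cB$-module $\cA$ is
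faithfully flat. It is usually deduced from Takeuchi's equivalence of
categories. A short proof is given which needs only the Hopf algebra axioms
and the definition of faithful flatness. Each half of the theorem is reduced
to the injectivity of one canonical map. For arbitrary $\cB$, these
injectivity conditions are shown to be necessary as well, and each of them
can fail.}
\end{center}
\vspace{0.8cm}

\section{\rm PRELIMINARIES}

Throughout, $\cA$ is a Hopf algebra over a field $k$, with structure maps
$\Delta$, $\e$, $S$, and $\cB$ is a unital subalgebra such that
$\Delta(\cB)\subseteq\cA\ox\cB$. The antipode need not be bijective. We
write $\Delta(a)=a_{(1)}\ox a_{(2)}$, $a^+=a-\e(a)\,1$ and
$\cB^+=\cB\cap\ker\e$. For a left $\cB$-module $\cM$, the class of $m$ in
$\overline{\cM}=\cM/\cB^+\cM$ is denoted by $\overline{m}$. In particular,
there is a linear map
\[
\oD:\cB\to\oA\ox\cB:\ b\mapsto\overline{b_{(1)}}\ox b_{(2)}.
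\]
A right ideal of $\cB^+$ is the same as a right ideal $\cR$ of $\cB$
contained in $\cB^+$. We call it stable if $\oD(\cR)\subseteq\oA\ox\cR$.

Our terminology for derivations follows \cite{He}. Let $\de$ be a derivation
of $\cB$ with values in some $\cB$-bimodule. By the Leibniz rule, $\de 1=0$,
and the elements $a\,\de b$ with $a,\,b\in\cB$ span a subbimodule
$\Gamma(\de)$. The notation $\de'\leq\de$ means that
$\sum_i a_i\,\de b_i=0$ always implies $\sum_i a_i\,\de' b_i=0$. Derivations
which satisfy the same relations of this form are identified. Equivariance of
$\de$ means that there is a linear map
\[
\delta:\Gamma(\de)\to\cA\ox\Gamma(\de)\qquad\mbox{with}\qquad
\delta(a\,\de b)=a_{(1)}\,b_{(1)}\ox a_{(2)}\,\de b_{(2)},
\]
that is, $\de$ is a left-covariant first order differential calculus,
cf.~\cite{Wo}.

By a Hopf module we mean a left $\cB$-module $\cM$ with a left
$\cA$-coaction $\delta(m)=m_{(-1)}\ox m_{(0)}$ such that
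$\delta(b\,m)=\Delta(b)\,\delta(m)$. If $\de$ is equivariant, then
$\Gamma(\de)$ is a Hopf module, the axioms being inherited from $\Delta$.

The right $\cB$-module $\cA$ is faithfully flat if a sequence of left
$\cB$-modules is exact precisely when its image under $\cA\oB-$ is. Two
consequences of this will be used:
\begin{itemize}
\item[(F1)] $\cA\oB\cN\to\cA\oB\cM$ is injective for all left $\cB$-modules
$\cN\subseteq\cM$;
\item[(F2)] $\eta_\cM:\cM\to\cA\oB\cM:m\mapsto 1\oB m$ is injective for all
left $\cB$-modules $\cM$.
\end{itemize}
The first is part of the definition. The second holds because
$\id_\cA\oB\eta_\cM$ has the left inverse $a\oB a'\oB m\mapsto a\,a'\oB m$.

Section \ref{corr} contains the complete proof of Hermisson's theorem,
\cite{He} Theorem~2, which underlies the study of covariant calculi on quantum
spheres \cite{He} and quantized flag manifolds \cite{HK}. These applications
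are not treated here. Sections \ref{crit} and \ref{ex} are supplements on what
happens without faithful flatness.

\section{\rm THE CORRESPONDENCE}
\label{corr}

Let $\cR$ be a right ideal of $\cB^+$ and $p:\cB\to\cB/\cR$ the quotient map.
The space
\[
\cM_\cR:=\cA\ox(\cB/\cR),\qquad
b\,(a\ox v)\,c:=b\,a\,c_{(1)}\ox v\,c_{(2)}\quad(b,\,c\in\cB),
\]
is a $\cB$-bimodule, and it is a Hopf module with the coaction
$\Delta\ox\id$. The commutator with $\theta:=1\ox p(1)$ is a derivation
\[
\de_\cR b:=\theta\,b-b\,\theta=b_{(1)}\ox p(b_{(2)}^+).
\]
In the other direction, a derivation $\de$ of $\cB$ determines the subspace
\[
\textstyle
\cR_\de:=\bigl\{\sum_i\e(a_i)\,b_i^+\;\big|\;\sum_i a_i\,\de b_i=0\bigr\}
\]
of $\cB^+$. These are the two assignments of \cite{He}. It is immediate that
they reverse the order: $\cR_1\subseteq\cR_2$ implies
$\de_{\cR_2}\leq\de_{\cR_1}$, and $\de'\leq\de$ implies
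$\cR_\de\subseteq\cR_{\de'}$. We first bring the stability condition and the
definition of $\cR_\de$ into the same form.

\begin{theorem}
\label{th1}
(i) For every right ideal $\cR$ of $\cB^+$, the derivation $\de_\cR$ is
equivariant and $\Gamma(\de_\cR)$ is a Hopf submodule of $\cM_\cR$. The space
$\cR':=\oD^{\,-1}(\oA\ox\cR)$ lies in $\cR$, and
\begin{equation}
\label{e1}
\cR'=\{r\in\cB^+\;|\;\de_\cR r\in\cB^+\cM_\cR\}.
\end{equation}
(ii) For every derivation $\de$ of $\cB$, the space $\cR_\de$ is a right ideal
of $\cB^+$, and
\begin{equation}
\label{e2}
\cR_\de=\{r\in\cB^+\;|\;\de r\in\cB^+\Gamma(\de)\}.
\end{equation}
\end{theorem}

\begin{proof}
(i) The first sentence holds because $\Delta\ox\id$ sends
$a\,\de_\cR b=a\,b_{(1)}\ox p(b_{(2)}^+)$ to
$a_{(1)}\,b_{(1)}\ox a_{(2)}\,\de_\cR b_{(2)}$. The counit factors through
$\oA$, and $(\e\ox\id)\circ\oD=\id$ gives $\cR'\subseteq\cR$. For
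$r\in\cB^+$, the elements $\de_\cR r$ and $\theta\,r$ have the same class in
$\overline{\cM_\cR}=\oA\ox(\cB/\cR)$, namely $(\id\ox p)\,\oD(r)$. This
proves (\ref{e1}).

(ii) The inclusion $\subseteq$ in (\ref{e2}) follows from
\begin{equation}
\label{e3}
a\,\de b=\de(\e(a)\,b^+)+a^+\,\de b.
\end{equation}
Conversely, a relation $\de r-\sum_i a_i\,\de b_i=0$ with $r,\,a_i\in\cB^+$
puts $r$ into $\cR_\de$ by definition. Finally, (\ref{e2}) and
$\de(r\,c)=r\,\de c+(\de r)\,c$ show that $\cR_\de$ is a right ideal.
\end{proof}

For $\cB=\cA$, Woronowicz \cite{Wo} obtains the correspondence from the
projection $m\mapsto S(m_{(-1)})\,m_{(0)}$ onto the invariant elements, which
is familiar from the structure theorem for Hopf modules \cite{Sw}. In general
$S(m_{(-1)})$ does not act on $\cM$, but it does act on $\cA\oB\cM$. The
resulting formula is due to Takeuchi: it occurs in the inverse of his
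isomorphism $\cA\oB\cM\cong\cA\ox\overline{\cM}$, see \cite{T} \S1. We need
only two of its properties, which involve no flatness.

\begin{lemma}
For a Hopf module $\cM$, the linear map
\[
P=P_\cM:\cM\to\cA\oB\cM:\ m\mapsto S(m_{(-1)})\oB m_{(0)}
\]
has kernel $\cB^+\cM$ and satisfies $m_{(-1)}\,P(m_{(0)})=1\oB m$.
\end{lemma}

\begin{proof}
Let $b\in\cB$. Since $\Delta(b)\in\cA\ox\cB$, we may move $b_{(2)}$ across the
tensor sign:
\[
P(b\,m)=S(m_{(-1)})\,S(b_{(1)})\oB b_{(2)}\,m_{(0)}=\e(b)\,P(m).
\]
So $\cB^+\cM\subseteq\ker P$. Equality holds because the map
$\cA\oB\cM\to\overline{\cM}:a\oB m\mapsto\e(a)\,\overline{m}$ takes $P(m)$ to
$\overline{m}$. The last assertion is the identity
$m_{(-2)}\,S(m_{(-1)})\oB m_{(0)}=1\oB m$.
\end{proof}

\begin{theorem}[Hermisson]
\label{th2}
Suppose that the right $\cB$-module $\cA$ is faithfully flat. Then
$\cR\mapsto\de_\cR$ and $\de\mapsto\cR_\de$ are mutually inverse,
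order-reversing bijections between
\begin{itemize}
\item the stable right ideals of $\cB^+$ and
\item the equivariant derivations of $\cB$.
\end{itemize}
\end{theorem}

\begin{proof}
We prove that
\begin{itemize}
\item[(a)] $\de_{\cR_\de}=\de$ for every equivariant derivation $\de$, using
(F2), and
\item[(b)] $\cR_{\de_\cR}=\cR'$ for every right ideal $\cR$ of $\cB^+$, using
(F1).
\end{itemize}
This suffices. Indeed, $\cR$ is stable exactly if $\cR'=\cR$, hence by (b)
exactly if $\cR_{\de_\cR}=\cR$. By (a), this equation holds for $\cR=\cR_\de$
whenever $\de$ is equivariant.

(a) Put $\Gamma=\Gamma(\de)$, $\cR=\cR_\de$ and $P=P_\Gamma$. By (\ref{e2})
and the lemma, $\cR$ is the kernel of $P\circ\de$ on $\cB^+$. Thus
$\omega(p(r)):=P(\de r)$ defines an injective linear map
$\omega:\cB^+\!/\cR\to\cA\oB\Gamma$. From
$P(a\,\de b)=\e(a)\,\omega(p(b^+))$ we get
\begin{equation}
\label{e4}
(\id\ox P)\,\delta(a\,\de b)=a\,b_{(1)}\ox\omega(p(b_{(2)}^+))
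=(\id\ox\omega)(a\,\de_\cR b).
\end{equation}
The map $\id\ox\omega$ is injective. So is $(\id\ox P)\circ\delta$, since by
the lemma its composite with the action of $\cA$ on $\cA\oB\Gamma$ is
$\eta_\Gamma$, which is injective by (F2). Therefore the elements $a\,\de b$
satisfy the same linear relations as the elements $a\,\de_\cR b$.

(b) Put $\Gamma=\Gamma(\de_\cR)$ and $\cM=\cM_\cR$. By (F1), $\cA\oB\Gamma$ is
a subspace of $\cA\oB\cM$, and then $P_\Gamma$ is the restriction of $P_\cM$.
Taking kernels, we obtain
\begin{equation}
\label{e5}
\cB^+\Gamma=\Gamma\cap\cB^+\cM.
\end{equation}
Hence the right-hand sides of (\ref{e1}) and (\ref{e2}) agree for
$\de=\de_\cR$.
\end{proof}

The proof in \cite{He} first checks the bimodule structure of
$\Gamma(\de_\cR)$ and the stability of $\cR_\de$ by calculation. For both
halves of the theorem it then quotes \cite{T} Theorem~1, by which
$\cM\mapsto\overline{\cM}$ and the cotensor product with $\cA$ are inverse
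equivalences between Hopf modules and comodules over the coalgebra $\oA$. The
shortest deduction that we know of is \'O~Buachalla's, \cite{OB}
Theorem~2.10, for algebras $\cB$ of coinvariants of a Hopf algebra map. It
applies a bimodule version of the same equivalence to the subobjects of the
universal calculus. The extension to Hopf algebroids by Kowalzig and Weber
\cite{KW} also rests on such an equivalence. A related result for homogeneous
principal bundles is due to Majid \cite{Ma}.

The proof above uses no coalgebra structure on $\oA$, no cotensor product and
no equivalence of categories. Their place is taken by the comparison of
(\ref{e1}) with (\ref{e2}): the two conditions differ only in the ambient
module, and by flatness the equation $P(m)=0$ does not depend on it. The
stability of $\cR_\de$ becomes a consequence, and the Leibniz rule for
$\de_\cR$ is automatic. Besides the map $P$, we have borrowed the space $\cR'$
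and the description (\ref{e2}) from \cite{He}. The bimodule formula for
$\cM_\cR$ and the device of making a derivation inner in a larger bimodule go
back to \cite{Wo}.

\section{\rm CRITERIA WITHOUT FLATNESS}
\label{crit}

In this section, nothing is assumed about the $\cB$-module $\cA$. The same
formulas yield the remaining assertions of \cite{He} Theorem~1, collected in
(i) below. They also show that the instances of (F1) and (F2) used above are
necessary for (b) and (a), respectively.

\begin{theorem}
\label{th3}
Let $\de$ be an equivariant derivation of $\cB$ and $\cR$ a right ideal
of~$\cB^+$.

\noindent
(i) We have $\de_{\cR_\de}\leq\de$ and $\cR_{\de_\cR}\subseteq\cR'$. Both
$\cR_\de$ and $\cR'$ are stable right ideals, and
\[
\de_{\cR_{\de_\cR}}=\de_{\cR'}=\de_\cR,\qquad \cR_{\de_{\cR_\de}}=\cR_\de.
\]
In particular, the two assignments are inverse bijections between their
images.

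\noindent
(ii) The derivation $\de$ comes from a right ideal if and only if
$\eta_{\Gamma(\de)}$ is injective.

\noindent
(iii) The equation $\cR_{\de_\cR}=\cR'$ holds if and only if
$\cA\oB\Gamma(\de_\cR)\to\cA\oB\cM_\cR$ is injective.
\end{theorem}

\begin{proof}
(i) Equation (\ref{e4}) and the injectivity of $\omega$ were obtained without
flatness, and they give $\de_{\cR_\de}\leq\de$. From (\ref{e1}) and (\ref{e2})
we read off $\cR_{\de_\cR}\subseteq\cR'$, and $\cR'$ is a right ideal by
(\ref{e1}) and the Leibniz rule. Since the assignments reverse the order,
\[
\de_\cR\leq\de_{\cR'}\leq\de_{\cR_{\de_\cR}}\leq\de_\cR
\qquad\mbox{and}\qquad
\cR_\de\subseteq\cR_{\de_{\cR_\de}}\subseteq(\cR_\de)'\subseteq\cR_\de.
\]
Only the stability of $\cR'$ remains. Because
$\Delta(b)=b\ox 1+b_{(1)}\ox b_{(2)}^+$, the comultiplication descends to a map
$\Delta_{\oA}:\oA\to\oA\ox\oA$. For $r\in\cR'$, the element
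$(\id\ox\oD)\,\oD(r)=(\Delta_{\oA}\ox\id)\,\oD(r)$ lies in $\oA\ox\oA\ox\cR$,
so $\oD(r)\in\oA\ox\cR'$.

(ii) Sufficiency is part (a) of the preceding proof. For necessity, let
$\de=\de_\cR$. The left $\cB$-action on $\cM_\cR$ extends to $\cA$, and
$\eta_{\Gamma(\de)}$ followed by $a\oB m\mapsto a\,m$ is the inclusion of
$\Gamma(\de)$ in $\cM_\cR$.

(iii) Sufficiency is part (b) of the preceding proof, whose notation we keep.
Suppose that $\cR_{\de_\cR}=\cR'$. By (\ref{e3}),
$\Gamma=\de_\cR(\cB^+)+\cB^+\Gamma$, so (\ref{e1}) and (\ref{e2}) imply
(\ref{e5}). Let $\xi=\sum_i a_i\oB m_i\in\cA\oB\Gamma$ have image zero in
$\cA\oB\cM$. Applying the well-defined map
$\cA\oB\cM\to\cA\ox\overline{\cM}:
a\oB m\mapsto a\,m_{(-1)}\ox\overline{m_{(0)}}$, we find
\[
\textstyle
\sum_i a_i\,m_{i(-1)}\ox m_{i(0)}\in\cA\ox(\Gamma\cap\cB^+\cM)
=\cA\ox\cB^+\Gamma.
\]
The lemma now gives $\xi=\sum_i a_i\,m_{i(-1)}\,P_\Gamma(m_{i(0)})=0$.
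\end{proof}

\section{\rm COUNTEREXAMPLES}
\label{ex}

Equivariant derivations which do not come from a right ideal are constructed
in \cite{He} on an exceptional quantum sphere. There is also a commutative
example in which $\cA$ is flat over $\cB$. Let $\cA=k[t,t^{-1}]$ with
$\Delta(t)=t\ox t$, let $\cB=k[t]$, and let $\de f$ be the class of the
derivative $f'$ in the bimodule $\cB/t\,\cB$. Among the elements
$t^m\,\de(t^n)$ only $\de t$ is nonzero, so $\de$ is equivariant with
$\delta(\de t)=t\ox\de t$. But $1\oB\de t=t^{-1}\oB t\,\de t=0$, and by
Theorem \ref{th3} (ii) no right ideal yields $\de$.

It can also happen that different stable right ideals yield the same
derivation. Let $\cA$ be the group algebra of the free group on $x$, $y$, let
$\cB=k\langle x,y\rangle$ and $\cR=(x-y)\,\cB$. Here $\cB^+\!\cA=\ker\e$, so
$\oA=k$ and all right ideals of $\cB^+$ are stable. We claim that the elements
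\[
u\,\de_\cR w=u\,w\ox p(w-1),
\]
where $u$ and $w\neq 1$ are monomials in $x$, $y$, are linearly independent.
It is enough to consider those with a fixed product $u\,w$, and then the
monomials $w$ have distinct lengths $n\geq 1$. The homomorphism $\cB\to k[t]$
with $x,\,y\mapsto t$ annihilates $\cR$ and sends the elements $w-1$ to the
linearly independent polynomials $t^n-1$, which proves the claim. Consequently
$\cR_{\de_\cR}=\{0\}$ and $\de_\cR=\de_{\{0\}}$, although $\cR\neq\{0\}$.

\renewcommand\refname{\rm REFERENCES}
\end{document}
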